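\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{frontmatter}

\title{Slepton mass and lifetime from displaced leptons\\ with or without disappearing charged tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A selectron or smuon NLSP in gauge mediation leaves a short charged track followed by a displaced lepton. We show that this signature determines both parameters of the model, the slepton mass and the gravitino mass, even when the short track is not seen. The momenta and impact parameters of single leptons obey exact linear sum rules, and we prove that these fix the slepton mass and lifetime uniquely. This holds for every production spectrum and in every populated acceptance window, however small, provided the efficiency there is a known function of the track parameters. No decay vertex, timing, missing momentum or second lepton is used. If the efficiency also depends on the unobserved decay point in an unknown way, a further sum rule still gives the mass, under a condition that can be checked in the data. If the disappearing track is seen, two more sum rules give the mass and the lifetime from any interval of decay lengths, without the slepton momentum.
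\end{abstract}

\end{frontmatter}

\section{The selectron NLSP scenario and its two parameters}

Long-lived sleptons are now a standard target of the LHC experiments. Should a signal appear, the next task will be to measure their mass and lifetime, which together fix the scale of supersymmetry breaking. Each decay has only one visible product, so in general neither the decay point nor the slepton velocity is known. In this note we show that the measurement is nevertheless possible without a model of slepton production.

We work in the selectron NLSP scenario of gauge mediation \cite{Calibbi,Petersson}. The next-to-lightest superpartners (NLSP) are the right-handed selectron and smuon, with common mass $m$. Each decays to a lepton and an effectively massless gravitino. The width of this decay \cite{Giudice} relates the gravitino mass to $m$ and the lifetime $\tau$,
\begin{equation}
\label{m32}
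m_{3/2}=\frac{1}{M_P}\sqrt{\frac{m^5\,\tau}{48\pi}}\,,
\end{equation}
where $M_P$ is the reduced Planck mass and $\hbar=c=1$. Ref.~\cite{Petersson} pointed out that decay lengths of $0.1$--$1000$\,mm are typical, and proposed to probe the scenario by matching disappearing tracks to displaced leptons. We turn this signature into a measurement of $m$ and $m_{3/2}$.

Our assumptions are the following. A slepton leaves the primary vertex, taken as the origin, with four-velocity $U=(U^0,\vec U)$. The distribution of $U$ is an arbitrary finite positive measure $\mu$, whose shape and normalization are unknown. The slepton decays at $\vec X=t\,\vec U$, where the proper time $t$ is exponentially distributed with mean $\tau$. In its rest frame, and independently of $t$, it emits a massless lepton isotropically with energy $E_*=m/2$.\footnote{Everything below also applies to other isotropic two-body decays with a massless visible product. If the invisible particle has mass $m_0$, the quantities determined are $\tau$ and $E_*=(m^2-m_0^2)/2m$.} Tracks are treated as straight over the decay length, and final state radiation is neglected. We abbreviate
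\begin{equation}
s=E_*t\,,\qquad \sigma=E_*\tau\,.
\end{equation}
Parton distributions, initial state radiation and prompt cascades from heavier superpartners only change $\mu$. Since the slepton is a scalar, the same is true of cuts that involve only jets or the other lepton.

\section{Collider signature and existing methods}

The searches have advanced considerably since \cite{Petersson}. Their coverage of sleptons was studied in \cite{Evans}, and ATLAS and CMS have looked for displaced lepton pairs of the same flavor \cite{ATLAS20,CMS21,ATLAS24}. For $\tau=0.3$\,ns and degenerate left- and right-handed sleptons, ATLAS excludes selectrons up to 740\,GeV and smuons up to 830\,GeV \cite{ATLAS24}. Disappearing tracks can now be built from three pixel hits \cite{ATLAS26}, and kinked tracks were studied in \cite{Asai}. At the shorter decay lengths, however, the slepton decays before it crosses three layers, and only the lepton is seen.

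Let us review how the parameters could be measured with existing methods. If both decay vertices are known, the masses follow from the missing transverse momentum \cite{Park,Cottin,Bae}, and timing supplies further constraints \cite{Kawagoe,Flowers}. Lifetime fits, with and without a production model, were developed in \cite{Banerjee}. For sleptons they take the decay point from the kink and the boost from the slepton track. A lepton track alone provides none of this information.

Without vertices, the mass can be read off from the $M_{T2}$ endpoint \cite{Lester}. This needs both leptons and the missing momentum, and it says nothing about $\tau$. Park and Zhao \cite{Park} added the impact parameters of the two leptons, for precisely our process. One unknown then remains in each event. They scan over it with a weight based on a rough decay length, and find in simulated events that the resulting histogram peaks at the slepton mass.

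Closest to our approach are the methods that use one lepton and hold for any boost distribution. The lepton energy spectrum peaks at $E_*$ \cite{Stecker,Agashe}, and Kawabata, Shimizu, Sumino and Yokoya found weighted integrals of it that are independent of the boost \cite{Kawabata}. These statements require leptons of all directions and all impact parameters. The cuts that define a displaced lepton sample therefore spoil them, and in \cite{Kawabata} the effect of cuts is estimated by simulation. They also carry no information on the lifetime.

To our knowledge, no earlier method gives both $m$ and $\tau$ from single lepton tracks, exactly, for arbitrary production and in the presence of cuts. We achieve this with identities that are local in the track parameters, so that they can be confined to the interior of the acceptance. The technique of characterizing a distribution through integration by parts is borrowed from Stein \cite{Stein}. That such identities exist is suggested by counting, since a track has five parameters and $U$ only three. John's equation for line integrals \cite{John} has a similar origin.

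\section{Sum rules for displaced leptons}
\label{sec:rules}

Describe the lepton by its energy $E$, pseudorapidity $\eta$ and azimuth $\phi$, and introduce the orthonormal frame
\begin{equation}
\hat n=\frac{(\cos\phi,\,\sin\phi,\,\sinh\eta)}{\cosh\eta}\,,\qquad
\hat e_1=(-\sin\phi,\,\cos\phi,\,0)\,,\qquad
\hat e_2=\frac{(-\sinh\eta\cos\phi,\,-\sinh\eta\sin\phi,\,1)}{\cosh\eta}\,.
\end{equation}
The components $b_a=\vec X\cdot\hat e_a$, $a=1,2$, are the usual signed impact parameters $d_0$ and $z_0\sin\theta$. We write $(b_1,b_2)=|b|(\cos\psi,\sin\psi)$. The third component, $\lambda=\vec X\cdot\hat n$, is not observed.

A \emph{window} $W$ is an open set of track parameters $(E,\eta,\phi,b_1,b_2)$, with $b\neq0$, in which the efficiency is a known, positive, continuous function of these parameters. Nothing is assumed outside $W$. We call $W$ \emph{populated} if the signal rate in it is nonzero. A \emph{test function} is a smooth function with compact support in $W$. By $\av{g}$ we denote the expected sum of $g$ over the signal leptons, each weighted by its inverse efficiency.

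In these coordinates, with $\partial_a=\partial/\partial b_a$, define
\begin{equation}
\begin{gathered}
N=b_1\partial_1+b_2\partial_2\,,\qquad R=b_1\partial_2-b_2\partial_1\,,\qquad
K_a=E^2b_a\,\partial_E-\tfrac12E\,b^2\,\partial_a\,,\\
\nabla_1=\cosh\eta\;\partial_\phi-\sinh\eta\;R\,,\qquad \nabla_2=\cosh\eta\;\partial_\eta\,,\qquad w=\frac{\cosh\eta}{E^2}\,.
\end{gathered}
\end{equation}
Operators act on everything to their right. The rotation $R=\partial_\psi$ commutes with $\nabla_a$, and
\begin{equation}
\label{comm}
[\partial_1,R]=\partial_2\,,\qquad[\partial_2,R]=-\partial_1\,,\qquad[\nabla_2,\nabla_1]=\sinh\eta\,\nabla_1-R\,.
\end{equation}
Our main result is the following.

\medskip
\noindent\textbf{Result 1.} \emph{Let $\mu$ be arbitrary and let $W$ be any populated window. For $a=1,2$ and every test function $h$,}
\begin{equation}
\label{main}
\av{w\left[K_a+\sigma\,(N+1)\nabla_a-\frac12\left(\tau^2E-\frac{\sigma^2}{E}\right)(N+1)(N+2)\,\partial_a\right]h}=0\,.
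\end{equation}
\emph{Regard these as linear equations for three independent unknowns, in place of $(\sigma,\tau^2,\sigma^2)$. Then every solution has the true values of $\tau^2$ and $\sigma^2$. Hence the single lepton distribution in $W$ determines $\tau$, $m=2\sigma/\tau$ and, by Eq.~(\ref{m32}), $m_{3/2}$.}
\medskip

We derive Eq.~(\ref{main}) here and prove uniqueness in Section~\ref{sec:unique}. Fix $t>0$ and $U$. The rest frame energy of the lepton and the condition $U^2=1$ give
\begin{equation}
\label{kin}
tU^0-\lambda=\frac sE\,,\qquad (tU^0)^2-\lambda^2-b^2=t^2\,,\qquad\text{so that}\qquad
2s\lambda=E\,(t^2+b^2)-\frac{s^2}{E}\,.
\end{equation}
At fixed $(t,U)$, the quantities $E$ and $b_a$ are functions of the lepton direction. Let $\delta_1=\cosh\eta\;d/d\phi$ and $\delta_2=\cosh\eta\;d/d\eta$ be the total derivatives with respect to this direction. The frame changes according to
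\begin{equation}
\delta_a\hat n=\hat e_a\,,\qquad \delta_1\hat e_1=-\hat n+\sinh\eta\,\hat e_2\,,\qquad
\delta_1\hat e_2=-\sinh\eta\,\hat e_1\,,\qquad \delta_2\hat e_1=0\,,\qquad \delta_2\hat e_2=-\hat n\,.
\end{equation}
Taking scalar products with $\vec X$ gives $\delta_ab_c$, as well as $\delta_a\lambda=b_a$. The first relation in (\ref{kin}) then gives $\delta_aE=E^2b_a/s$. By the chain rule, $\delta_ah=(\nabla_a+s^{-1}E^2b_a\partial_E-\lambda\partial_a)h$. Eliminating $\lambda$, we find
\begin{equation}
\label{Y}
s\,\delta_ah=Y_ah\,,\qquad Y_a=K_a+s\nabla_a-\frac12\left(t^2E-\frac{s^2}{E}\right)\partial_a\,.
\end{equation}

An isotropic decay has the laboratory angular distribution $(E/E_*)^2\,d\eta\,d\phi/(4\pi\cosh^2\eta)$. Its product with $w\,\delta_ah$ is a constant times $dh/d\phi$ or $dh/d\eta$, and so integrates to zero. Therefore
\begin{equation}
\label{fixed}
\av{w\,Y_ah}_{t,U}=0\qquad\text{for each fixed } (t,U)\,.
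\end{equation}
This holds for every smooth $h$ that vanishes at large $|\eta|$.

The only unobserved variable left in $Y_a$ is $t$, and the decay law removes it. At fixed $U$ and $\hat n$ the energy is fixed and $b\propto t$, so $t\,dg/dt=Ng$ for any function $g$ of the track. Integrating by parts against $e^{-t/\tau}dt/\tau$ gives
\begin{equation}
\label{decay}
\av{t\,g}=\tau\av{(N+1)g},\qquad \av{t^2g}=\tau\av{t\,(N+2)g}=\tau^2\av{(N+1)(N+2)g}.
\end{equation}
Averaging Eq.~(\ref{fixed}) over $t$ and $U$ and using Eq.~(\ref{decay}) yields Eq.~(\ref{main}). All the functions being averaged vanish outside the support of $h$, so the cuts never enter.

A special case provides a check. Suppose that all directions and impact parameters are accepted and that the boosts are bounded. Insert $h=b_aE\,G(E)/\cosh\eta$ in Eq.~(\ref{main}) and sum over $a$. The $\nabla_a$ terms cancel, leaving
\begin{equation}
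\label{simple}
\av{E\,b^2\,G'(E)}=2\tau^2\av{\left(1-\frac{E_*^2}{E^2}\right)G(E)}.
\end{equation}
This can also be seen directly. At fixed $(t,U)$ the energy is uniformly distributed, and by Eq.~(\ref{kin}) the quantity $Eb^2=t^2(2U^0E_*-E-E_*^2/E)$ vanishes at both endpoints. One integration by parts in $E$ then gives Eq.~(\ref{simple}), since the mean of $t^2$ is $2\tau^2$. For $G=1$ we recover the relation $\av{E^{-2}}=\av{1}/E_*^2$ of \cite{Kawabata}.

\section{Uniqueness of the mass and the lifetime}
\label{sec:unique}

Uniqueness is not automatic, and it fails if only the lepton momenta are used. Take isotropic production and a threshold $E>E_0>E_*$. A slepton of rapidity $\xi$ contributes a flat spectrum of height $1/(2E_*\sinh\xi)$, extending from $E_0$ to $E_*e^{\xi}$. Given any other $E_*'<E_0$, replace it by a slepton with $E_*'e^{\xi'}=E_*e^{\xi}$ and rescale its weight to restore the height. The accepted momentum distribution is unchanged, so no method based on it can find the mass. We now show that the impact parameters remove every such degeneracy.

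Suppose that $(x_1,x_2,x_3)$ solves Eq.~(\ref{main}) in place of $(\sigma,\tau^2,\sigma^2)$, and set
\begin{equation}
\epsilon=x_1-\sigma\,,\qquad \gamma(E)=\frac12\left[(x_2-\tau^2)E-\frac{x_3-\sigma^2}{E}\right].
\end{equation}
We must show that $\gamma$ vanishes identically. Write $b=\vartheta v$, with $\vartheta=t/\tau$ and $v_a=\tau\,\vec U\cdot\hat e_a$. The variable $\vartheta$ has density $e^{-\vartheta}$ and is independent of $(E,\eta,\phi,v)$. Let $M$ be the distribution of the latter variables, multiplied by $w$. Subtracting the two versions of Eq.~(\ref{main}) and reading Eq.~(\ref{decay}) backwards, we obtain
\begin{equation}
\label{ZH}
\int dM\,Z_aH=0\,,\qquad Z_a=\epsilon\nabla_a-\gamma\,\partial_a\,,\qquad
H=\int_0^\infty d\vartheta\;\vartheta\, e^{-\vartheta}\,h(E,\eta,\phi,\vartheta v)\,.
\end{equation}
In the rest of this section the operators act on $v$ instead of $b$.

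The first step is to extend Eq.~(\ref{ZH}) from the window to a cone. Choose a populated box with compact closure in $W$, of the form $(E,\eta,\phi,\psi)\in O$, $|b|\in I$. Since $b$ and $v$ are parallel, $M$ is finite and nonzero on the cone $C=O\times\{0<|v|<\infty\}$. Take $h=\alpha\,\beta(|b|)$, where $\alpha$ and $\beta$ are smooth with compact support in $O$ and $I$. With $x=1/|v|$ we have $H=\int dr\,r\beta(r)\,\alpha\, x^2e^{-rx}$. Since $\beta$ is arbitrary,
\begin{equation}
\Phi(r)=\int_C dM\,Z_a\!\left(\alpha\,x^2e^{-rx}\right)
\end{equation}
vanishes for $r\in I$.

Now $\Phi$ is the Laplace transform of the distribution $k\mapsto\int_C dM\,Z_a(\alpha x^2k(x))$. This distribution is supported in $x\geq0$. It is tempered, because $M$ is finite and the integrand is bounded by a constant times $(1+x)^4(|k|+|k'|)$. Hence $\Phi$ is analytic for ${\rm Re}\,r>0$ and vanishes identically, and by the uniqueness of the Laplace transform so does the distribution. Finite sums of products $\alpha\,x^2k(x)$ approximate any smooth compactly supported function on $C$, together with its first derivatives. We conclude that
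\begin{equation}
\label{Zf}
\int dM\,Z_af=0\qquad\text{for all smooth $f$ with compact support in $C$}.
\end{equation}

The second step is to find more vector fields with the property (\ref{Zf}). Such fields form a real Lie algebra, since each maps admissible functions $f$ to admissible functions. We claim that $\gamma\partial_1$ and $\gamma\partial_2$ belong to it. This is immediate if $\epsilon=0$. If $\epsilon\neq0$, we use Eq.~(\ref{comm}) to compute
\begin{equation}
[Z_2,Z_1]=\epsilon\sinh\eta\;Z_1-\epsilon^2R\,,\qquad [Z_2,R]=\gamma\,\partial_1\,,\qquad[Z_1,R]=-\gamma\,\partial_2\,.
\end{equation}
The field $\sinh\eta\,Z_1$ is in the algebra, because $\sinh\eta\,Z_1f=Z_1(f\sinh\eta)$. The first commutator therefore shows that $R$ is in the algebra, and the other two prove the claim.

Finally, suppose that $\gamma$ is not identically zero. It then vanishes at no more than one energy $E_1$. Take $\alpha\geq0$ supported away from $E_1$, and let $k$ have compact support in $(0,\infty)$. Applying $\gamma\partial_a$ to $f_a=\alpha\,k(|v|)\,v_a/(\gamma|v|^2)$ and summing over $a$ gives
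\begin{equation}
\int dM\;\alpha\,\frac{k'(|v|)}{|v|}=0\,.
\end{equation}
The distribution of $|v|$ under $\alpha\,dM$ is thus a constant times $|v|\,d|v|$ on all of $(0,\infty)$. As $M$ is finite, the constant is zero. All of the weight of $M$ in $C$ must then sit at $E=E_1$. But $v\neq0$ requires a moving slepton, whose lepton energy is continuously distributed. So $M$ vanishes on $C$, a contradiction. This proves Result~1.

The linear system has rank three, or else rank two with $x_1$ absent. Three or two suitably chosen equations therefore form an invertible system, although the suitable choice depends on $\mu$. They express $m$ and $\tau$ as smooth functions of finitely many averages of bounded observables. By the central limit theorem, a sample of $\mathcal N$ leptons gives consistent estimates with errors of order $\mathcal N^{-1/2}$. Every further test function checks the decay hypothesis.

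\section{Efficiencies that depend on the decay point}

Result 1 assumes that the efficiency is a function of the measured track. This is appropriate when the sleptons decay before the first tracking layer. At longer lifetimes the efficiency also depends on the radius at which the lepton is produced \cite{ATLAS24}, and some sleptons leave the tracker. Let us therefore multiply the efficiency by an arbitrary, \emph{unknown} bounded function of $(t,U)$, for which no correction is made. In effect, $(t,U)$ now has an arbitrary finite distribution on $t>0$. The lifetime cannot be recovered in this generality, but the mass can. Define
\begin{equation}
J=\nabla_1\partial_2-\nabla_2\partial_1\,,\qquad D=\nabla_1\partial_1+\nabla_2\partial_2\,,\qquad
Q=\frac12\left(\frac{E^2}{E_*^2}-1\right)\partial_E\,E\,.
\end{equation}

\medskip
\noindent\textbf{Result 2.} \emph{For any distribution of $(t,U)$ and every test function $h$,}
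\begin{equation}
\label{massrule}
\av{w\,(\nabla_1K_2-\nabla_2K_1)(JR-D)\,h}=\av{w\,E^2\partial_E\,Q\,R\,(R^2+1)\,h}.
\end{equation}
\emph{This equation is linear in $1/m^2$. If $W$ has no upper cut on $E$, it determines $m$ for some $h$, unless the lepton density $\rho$ obeys $R(R^2+1)\rho=0$ throughout $W$.}
\medskip

The exception means that $\rho$ has the local form $\rho_0+\rho_1\cos\psi+\rho_2\sin\psi$, with coefficients independent of $\psi$. It occurs if production and detection are both spherically symmetric. In a window that covers all $\psi$, it is ruled out as soon as the mean of $\cos2\psi=(b_1^2-b_2^2)/b^2$ is nonzero.

To prove Eq.~(\ref{massrule}), we combine the two identities (\ref{fixed}) in such a way that $t$ cancels. Write $Y_a=K_a+s\nabla_a-s^2\kappa\,\partial_a$, with $\kappa=\frac12(E/E_*^2-1/E)$. Direct computation gives
\begin{equation}
[K_1,K_2]=0\,,\qquad K_1\partial_2-K_2\partial_1=E^2\partial_ER\,,\qquad
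\kappa\,(\partial_1K_2-\partial_2K_1)=-QR\,.
\end{equation}
For any two test functions $f$ and $g$, it follows that
\begin{equation}
\label{combine}
Y_1\!\left(\frac{K_2f}{s}+\partial_2g\right)-Y_2\!\left(\frac{K_1f}{s}+\partial_1g\right)
=(\nabla_1K_2-\nabla_2K_1)f+E^2\partial_ERg+s\,(Jg+QRf)\,.
\end{equation}
From Eq.~(\ref{comm}) we have $JR=RJ-D$ and $DR=RD+J$, and hence $J(R^2+1)=R(JR-D)$. Since $Q$ commutes with $J$ and $R$, the choice
\begin{equation}
f=(JR-D)h\,,\qquad g=-Q(R^2+1)h
\end{equation}
removes the term proportional to $s$. By Eq.~(\ref{fixed}), $w$ times the left side of Eq.~(\ref{combine}) averages to zero at each $(t,U)$. This proves Eq.~(\ref{massrule}).

Suppose now that the coefficient of $1/E_*^2$ vanishes for every $h$. Each point of $W$ lies in a subset of $W$ of the form $(\eta,\phi,b)\in O'$, $E>E_0$, with $O'$ open. Take $h=\alpha(\eta,\phi,b)\,k(E)/(E\cosh\eta)$ supported there. Then
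\begin{equation}
\av{(E^2k')'\,R(R^2+1)\alpha}=0\qquad\text{for all }k\,.
\end{equation}
Let $\nu$ be the energy distribution weighted by $R(R^2+1)\alpha$. It is a finite signed measure, and it satisfies $(E^2\nu')'=0$ for $E>E_0$. Thus $\nu=c_1+c_2/E$, which is integrable only if it is zero. Since $\alpha$ is arbitrary, $R(R^2+1)\rho=0$, and Result~2 follows.

\section{Displaced leptons with a disappearing track}

At long lifetimes, $\tau$ can be recovered from the full signature of \cite{Petersson}, in which the slepton track meets the lepton. The point $\vec X$ is then measured. We do not use the slepton momentum, which a short track determines poorly. Let $\omega\in(0,\pi)$ be the angle between the two tracks, and define
\begin{equation}
L=|\vec X|\,,\qquad q=\frac1{E\sin\omega}\,,\qquad \chi=-\ln\tan\frac\omega2\,.
\end{equation}
Windows and test functions are defined as before, now in the variables $q$, $\chi$, $L>0$, the direction of $\vec X$ and the azimuth of the lepton around $\vec X$. An unknown factor in the efficiency that depends only on the slepton velocity is absorbed in $\mu$.

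The familiar endpoint $1/q\leq E_*$ gives the mass if the window contains it. Even then, the slepton boost, and with it $t$, can have a twofold ambiguity in a given decay. The following sum rules need neither the endpoint nor a choice between the two solutions. Subscripts on $k$ denote partial derivatives.

\medskip
\noindent\textbf{Result 3.} \emph{For any $\mu$ and every test function $k$,}
\begin{align}
\frac1{E_*^2}\av{q^2k_{qq}}&=\av{q^2\left(q^2k_{qq}+q\,k_q-k_{\chi\chi}\right)},\label{kinkm}\\
\sigma\av{q^2\left(q\tanh\chi\;k_{qL}+k_{\chi L}\right)}&=\av{\frac{q^2k_q}{\cosh\chi}}.\label{kinkt}
\end{align}
\emph{In every populated window, each left side is nonzero for some $k$. Hence $m$ and $\tau$ are determined by the decays in any interval of $L$.}
\medskip

Let $\xi$ be the slepton rapidity along $\vec X$, so that $|\vec U|=\sinh\xi$. The lepton rapidity along this axis in the rest frame is $\chi_*=\chi-\xi$. It obeys $\cosh\chi_*=E_*q$ and has density $1/(2\cosh^2\chi_*)=1/(2E_*^2q^2)$. Total derivatives with respect to $\chi_*$ therefore average to zero when weighted by $q^2$. On test functions, $d/d\chi_*=\partial_\chi+E_*^{-1}\sinh\chi_*\,\partial_q$. Eq.~(\ref{kinkm}) now follows from
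\begin{equation}
\frac{d}{d\chi_*}\left(\frac{\sinh\chi_*}{E_*}\,k_q-k_\chi\right)=\left(q^2-\frac1{E_*^2}\right)k_{qq}+q\,k_q-k_{\chi\chi}\,.
\end{equation}

At fixed $U$, the length $L$ is exponentially distributed with mean $\tau\sinh\xi$. Hence $\av{g}=\tau\av{\sinh\xi\;\partial_Lg}$ for any test function $g$. Taking $g=q^2k_q/\cosh\chi$ and using $\sinh\xi=E_*q\sinh\chi-\cosh\chi\sinh\chi_*$, we find
\begin{equation}
\av{\frac{q^2k_q}{\cosh\chi}}=\sigma\av{q^3\tanh\chi\;k_{qL}}-\tau\av{q^2\sinh\chi_*\,k_{qL}}.
\end{equation}
The sign of $\chi_*$ is not observed. However, $\av{q^2\,dk_L/d\chi_*}=0$ turns the last term into $+\sigma\av{q^2k_{\chi L}}$, which proves Eq.~(\ref{kinkt}).

To see that the rules are not empty, take a populated box in the window. Integrate the three angles against a nonnegative test function, and multiply by $q^2$, to obtain a nonzero density $F(q,\chi,L)$. In the sense of distributions, the two rules say that
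\begin{equation}
\partial_q^2\left[(q^2-E_*^{-2})F\right]-\partial_q(qF)=\partial_\chi^2F\,,\qquad
\sigma\,\partial_L\left[\tanh\chi\;\partial_q(qF)+\partial_\chi F\right]=-\frac{\partial_qF}{\cosh\chi}\,.
\end{equation}
Suppose that $\partial_q^2F=0$, so that $F=F_0+qF_1$ with $F_0$ and $F_1$ independent of $q$. The first equation gives $\partial_\chi^2F_0=F_0$ and $\partial_\chi^2F_1=4F_1$. The terms of order $q$ in the second give $\partial_LF_1=c_1(L)/\cosh^2\chi$, which is compatible with $\partial_\chi^2F_1=4F_1$ only if $c_1=0$. Differentiating the terms of order $q^0$ with respect to $L$ then gives $\partial_L^2F_0=c_0(L)/\cosh\chi$, and $\partial_\chi^2F_0=F_0$ forces $c_0=0$. Thus $\partial_L^2F=0$.

By the decay law, however, $\partial_L^2F$ is $F$ with each slepton reweighted by the positive factor $(\tau\sinh\xi)^{-2}$, so it cannot vanish. We conclude that $\partial_q^2F\neq0$, and the left side of Eq.~(\ref{kinkm}) is nonzero for some $k$. It also follows that $\partial_qF\neq0$, so the right side of Eq.~(\ref{kinkt}), and therefore its left side, is nonzero for some $k$. This proves Result~3.

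\section{Resolution and statistical errors}

For decay lengths near $0.1$\,mm the impact parameter resolution matters, and it can be included in the sum rules exactly. Let the measured $b$ be smeared by a centered Gaussian with known smooth covariance $\Sigma_{ac}(E,\eta,\phi)$, and let $S$ denote convolution with this Gaussian. With repeated indices summed, and for $y=E,\eta,\phi$,
\begin{equation}
\partial_aS=S\partial_a\,,\qquad b_aS=S\,(b_a-\Sigma_{ac}\partial_c)\,,\qquad
\partial_yS=S\left(\partial_y+\tfrac12(\partial_y\Sigma_{ac})\,\partial_a\partial_c\right).
\end{equation}
The derivations of Eqs.~(\ref{main}) and (\ref{massrule}) apply to $Sh$, which decreases rapidly in $b$. Moving $S$ to the left converts averages over true tracks into averages over measured ones. Both sum rules therefore hold for the measured tracks after the replacements $b_a\to b_a-\Sigma_{ac}\partial_c$ and $\partial_y\to\partial_y+\frac12(\partial_y\Sigma_{ac})\partial_a\partial_c$, with the order of all factors kept. They remain local.

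The statistical errors depend on the window and on the test functions. As a reference point, consider the case without cuts or smearing, and let a bar denote a normalized mean. Eq.~(\ref{simple}) with $G=1$ and $G=E^2$ gives
\begin{equation}
\label{incl}
m=2\left(\overline{E^{-2}}\right)^{-1/2},\qquad
\tau^2=\frac{\overline{E^2b^2}}{\overline{E^2}-m^2/4}\,.
\end{equation}
Set $u=|\vec U|=\sinh\xi$ and $z=E/E_*$. At fixed $u$, the variable $z$ is uniform on $[e^{-\xi},e^{\xi}]$. The variance of $z^{-2}$ is then $\frac43u^2$, and the means of $(z-z^{-1})^2$ and $(z-z^{-1})^4$ are $\frac43u^2$ and $\frac{16}5u^4$. Moreover $E|b|=su\sin\theta_*$, where $\theta_*$ is the rest frame decay angle, so $(E|b|/\sigma)^4$ has mean $24\cdot\frac8{15}u^4=\frac{64}5u^4$.

To first order, the relative fluctuation of $\tau^2$ in Eq.~(\ref{incl}) is the sample mean of $(E|b|/\sigma)^2-(z-z^{-1})^2$, divided by $\frac43\overline{u^2}$. This includes the fluctuation of $m$. Dropping the negative cross term bounds the variance of this variable by $16\,\overline{u^4}$. For a large number $\mathcal N$ of leptons we obtain
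\begin{equation}
\frac{\delta m}{m}=\sqrt{\frac{\overline{u^2}}{3\mathcal N}}\,,\qquad
\frac{\delta\tau}{\tau}\leq\frac{3}{2\,\overline{u^2}}\sqrt{\frac{\overline{u^4}}{\mathcal N}}\,.
\end{equation}
For $u=1.5$ and $\mathcal N=100$, these expressions give $9\%$ and $15\%$. Narrow windows, and especially the fifth order rule (\ref{massrule}), should be expected to need far more events.

\section{Conclusion}

We have shown that the signature of a selectron or smuon NLSP determines the slepton and gravitino masses, however the sleptons are produced. When the efficiency is a known function of the lepton track, the single lepton distribution in any populated window is sufficient. An unknown dependence on the decay point still leaves the slepton mass measurable, under the conditions of Result~2. When the disappearing track is seen, any interval of decay lengths gives both parameters.

These results are exact under the assumptions of Section~1, and they do not change any exclusion limit. We have performed no simulation. Backgrounds, photon radiation, momentum resolution and the best choice of test functions for a given detector remain to be studied.

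\begin{thebibliography}{99}

\bibitem{Calibbi} L.~Calibbi, A.~Mariotti, C.~Petersson and D.~Redigolo, arXiv:1405.4859.
\bibitem{Petersson} C.~Petersson, arXiv:1411.0632.
\bibitem{Giudice} G.~F.~Giudice and R.~Rattazzi, Phys.\ Rept.\ 322 (1999) 419, hep-ph/9801271.
\bibitem{Evans} J.~A.~Evans and J.~Shelton, arXiv:1601.01326.
\bibitem{ATLAS20} ATLAS Collaboration, arXiv:2011.07812.
\bibitem{CMS21} CMS Collaboration, arXiv:2110.04809.
\bibitem{ATLAS24} ATLAS Collaboration, Phys.\ Rev.\ D 112 (2025) 012016, arXiv:2410.16835.
\bibitem{ATLAS26} ATLAS Collaboration, JHEP 07 (2026) 152, arXiv:2603.08315.
\bibitem{Asai} S.~Asai, Y.~Azuma, M.~Endo, K.~Hamaguchi and S.~Iwamoto, arXiv:1103.1881.
\bibitem{Park} M.~Park and Y.~Zhao, arXiv:1110.1403.
\bibitem{Cottin} G.~Cottin, arXiv:1801.09671.
\bibitem{Bae} K.~J.~Bae, M.~Park and M.~Zhang, arXiv:2001.02142.
\bibitem{Kawagoe} K.~Kawagoe, T.~Kobayashi, M.~M.~Nojiri and A.~Ochi, hep-ph/0309031.
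\bibitem{Flowers} Z.~Flowers, D.~W.~Kang, Q.~Meier, S.~C.~Park and C.~Rogan, arXiv:1903.05825.
\bibitem{Banerjee} S.~Banerjee, B.~Bhattacherjee, A.~Goudelis, B.~Herrmann, D.~Sengupta and R.~Sengupta, arXiv:1912.06669.
\bibitem{Lester} C.~G.~Lester and D.~J.~Summers, Phys.\ Lett.\ B 463 (1999) 99, hep-ph/9906349.
\bibitem{Stecker} F.~W.~Stecker, \emph{Cosmic Gamma Rays}, NASA SP-249 (1971).
\bibitem{Agashe} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772.
\bibitem{Kawabata} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460.
\bibitem{Stein} C.~Stein, Proc.\ Sixth Berkeley Symp.\ Math.\ Statist.\ Probab., Vol.~2 (1972) 583.
\bibitem{John} F.~John, Duke Math.\ J.\ 4 (1938) 300.

\end{thebibliography}

\end{document}
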